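# Short proofs of the Ghaswala–McLeay theorems on liftable and symmetric mapping classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghaswala and McLeay classified the regular branched covers of surfaces with boundary for which every mapping class lifts, and those for which every mapping class is symmetric. They also constructed braid group embeddings that send the standard generators to chain twists. We give short, elementary proofs of all three theorems. Our proof of the first does not require the cover to be regular.

## 1. Introduction

Throughout, $p:S\to X$ is a branched cover of finite degree $k\ge2$ between compact, connected, oriented surfaces with non-empty boundary. Its branch set $B\subset\operatorname{int}X$ has $n\ge0$ points, and $X^\circ=X\setminus B$. Mapping classes and isotopies fix the boundary pointwise, and $T_c$ denotes the Dehn twist about a curve $c$.

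A *lift* of a homeomorphism $f$ of $(X,B)$ always means a homeomorphism $\tilde f$ of $S$ that satisfies $p\tilde f=fp$ and fixes $\partial S$ pointwise. The classes that have lifts form the subgroup $\mathrm{LMod}(X,B)\le\mathrm{Mod}(X,B)$. The classes of homeomorphisms of $S$ that take fibres to fibres form the subgroup $\mathrm{SMod}(S)\le\mathrm{Mod}(S)$. Lifts are unique and isotopies lift, so lifting is a homomorphism $\mathrm{LMod}(X,B)\to\mathrm{SMod}(S)$.

The cover is a *Burau cover* if $X$ is a disc and the standard anticlockwise loops $\gamma_1,\dots,\gamma_n$ around the branch points, based on $\partial X$, all have the same $k$-cycle as monodromy. Equivalently, it corresponds to the kernel of the map $\pi_1(X^\circ)\to\mathbb Z/k$ with $\gamma_i\mapsto1$.

An *$m$-chain twist* is a product $T_{c_1}\cdots T_{c_m}$ in which $c_i$ and $c_j$ have geometric intersection number $1$ if $|i-j|=1$, and $0$ otherwise.

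**Theorem A.** *For any $p$, regular or not, $\mathrm{LMod}(X,B)$ has finite index in $\mathrm{Mod}(X,B)$. The two groups are equal if and only if $p$ is a Burau cover.*

**Theorem B.** *Let $p$ be regular. If $S$ is a disc or an annulus, or if $p$ is the hyperelliptic double cover of the disc by the one-holed torus, then $\mathrm{SMod}(S)=\mathrm{Mod}(S)$. Otherwise $\mathrm{SMod}(S)$ has infinite index in $\mathrm{Mod}(S)$.*

**Theorem C.** *For the Burau cover with $n,k\ge2$, lifting is an injective homomorphism from the braid group $B_n$ to $\mathrm{Mod}(S)$. It sends each standard generator $\sigma_i$ to a $(k-1)$-chain twist.*

### Previous work

Theorem A for regular covers and Theorem B are the main results of Ghaswala and McLeay [GM, Theorems 1.1 and 1.2]. Theorem C gives their Theorem 1.3.

Their proof of Theorem A goes through quotient groupoids, the structure of automorphism groups of groupoids, and a groupoid version of the Birman–Hilden theorem. It then treats disconnected boundary and positive genus separately. Their proof of Theorem B uses the Lefschetz fixed point formula, the action on homology, and the classification of involutions that act on homology by $-I$. I know of no essentially different proof of either theorem in the literature.

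For Theorem C they cite the Birman–Hilden theorem [BH] and compute in two polygon models, one for each parity of $k$. The formula for the lift of $\sigma_i$ was proved earlier by Harvey, Kawamuro and Plamenevskaya [HKP, Lemma 3.1], by following arcs through the successive twists. See also [KS], [CS] and [CKS]. Algebraic approaches to injectivity appear in [CP] and [BD].

### What is new

The contribution is the proofs, together with the removal of regularity from Theorem A.

- **Theorem A** follows from path lifting alone. One observation about Dehn twists excludes every base other than the disc.
- **Theorem B** is proved on an invariant graph. Finite index forces every non-trivial deck transformation to reverse every edge. This shows at once that the degree is two and the base is a disc.
- **Theorem C** is proved by lifting one Dehn twist in two ways, uniformly in $k$. Injectivity is proved directly.

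We use no groupoid theory, no action on homology, no fixed point formula, no classification of involutions, and no form of the Birman–Hilden theorem.

Some ideas are borrowed. Testing liftability on paths between boundary points comes from [GM], as do the disc case of Theorem A and Step 1 in §3.3. The surface $z^2+w^k=1$ in §4.1 is the classical Milnor fibre of the $A_{k-1}$ singularity. Lemma 2 and its relevance to injectivity are known; compare [BD].

### Standard facts

Besides elementary covering space theory, we use the following. None of it is needed for Theorem A.

**(F1)** Let $a,b$ be simple closed curves that do not bound discs; they may be parallel to the boundary. If $T_a^N=T_b^N$ with $N\ne0$, then $a$ and $b$ are isotopic as unoriented curves. If they are isotopic and disjoint, they cobound an annulus [PR, Propositions 3.6 and 3.1].

**(F2)** In a graph, two reduced (non-backtracking) edge paths that are homotopic rel endpoints are equal. A non-empty, cyclically reduced closed edge path is not null-homotopic, and its free homotopy class determines it up to cyclic shift.

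**(F3)** The mapping class group of a disc is trivial. That of an annulus is generated by the twist about its core. That of a one-holed torus is generated by the twists about two curves that cross once [FM, Chapters 2–4].

**(F4)** In a double cover of a disc, the half twist about an arc joining two branch points lifts to the Dehn twist about the preimage of the arc [FM, §9.4].

**(F5)** The group $B_n$ is the mapping class group of a disc with $n$ marked points, and it acts faithfully on the free group $\langle\gamma_1,\dots,\gamma_n\rangle$ (Artin). If the points form a regular polygon, the braid that rotates them through $2\pi/n$ is the product of the half twists about $n-1$ consecutive sides, taken in order in the appropriate direction. See [G].

Half twists and Dehn twists are taken with the same handedness.

## 2. Proof of Theorem A

For a path $\alpha$ in $X^\circ$, path lifting gives a bijection
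$$\rho(\alpha):p^{-1}(\alpha(0))\to p^{-1}(\alpha(1)).$$
It depends only on the homotopy class of $\alpha$ rel endpoints. On loops, $\rho$ is the monodromy, which is transitive because $S$ is connected. Call $\alpha$ a *boundary path* if both of its ends lie on $\partial X$.

**Lemma 1.** *A homeomorphism $f$ of $(X,B)$ fixing $\partial X$ pointwise has a lift if and only if $\rho(f\alpha)=\rho(\alpha)$ for every boundary path $\alpha$.*

*Proof.* Suppose $\tilde f$ is a lift. If a path $\tilde\alpha$ covers a boundary path $\alpha$, then $\tilde f\tilde\alpha$ covers $f\alpha$ and has the same ends as $\tilde\alpha$. So the condition holds.

Conversely, assume the condition. For $y\in p^{-1}(X^\circ)$, choose a path $\alpha$ from $\partial X$ to $p(y)$ and set
$$\tilde f(y)=\rho(f\alpha)\rho(\alpha)^{-1}(y).$$
Another choice $\alpha'$ gives the same value, by the condition applied to $\alpha$ followed by the reverse of $\alpha'$. Locally $\tilde f$ is $f$ read in sheets of the cover, so it is continuous. Taking $\alpha$ constant shows that it fixes $\partial S$. The same construction for $f^{-1}$ gives its inverse. Finally, this homeomorphism extends over the finitely many punctures $p^{-1}(B)$. ∎

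**Finite index.** The group $\mathrm{Mod}(X,B)$ acts on homotopy classes of boundary paths, and hence on functions of these classes. By Lemma 1, $\mathrm{LMod}(X,B)$ is the stabiliser of $\rho$. We show that the orbit of $\rho$ is finite.

Fix $x\in\partial X$. Let $\alpha_1,\dots,\alpha_N$ consist of generators of $\pi_1(X^\circ,x)$ and a path from $x$ to each other boundary component. Up to homotopy, every boundary path is a concatenation of these paths, their reverses, and paths inside $\partial X$. Every $f$ fixes the paths inside $\partial X$. So the function $\alpha\mapsto\rho(f\alpha)$ is determined by its values on $\alpha_1,\dots,\alpha_N$, and the orbit has at most $(k!)^N$ elements.

**If every class lifts, then $X$ is a disc.** Suppose a simple closed curve $c\subset X^\circ$ crosses a boundary path $\alpha$ exactly once. Split $\alpha=\alpha'\alpha''$ at the crossing. Then
$$T_c\,\alpha\simeq\alpha'c^{\pm1}\alpha'',$$
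so Lemma 1 gives $\rho(c)=\mathrm{id}$.

Write $X$ as a disc $\Delta\supset B$ with $r$ bands attached, and suppose $r\ge1$. Consider any simple closed curve formed by the core of one band and an arc in $\Delta\setminus B$. It crosses the arc cutting across that band exactly once, so its monodromy is trivial.

For each $b\in B$, take two such curves that agree except that they pass on opposite sides of $b$. They differ by a small loop around $b$, so this loop also has trivial monodromy. The small loops and one curve through each band normally generate $\pi_1(X^\circ)$. Thus the whole monodromy is trivial, contradicting $k\ge2$. Hence $r=0$.

**The disc.** Let $X$ be a disc. The half twist $\sigma_i$ takes one of $\gamma_i,\gamma_{i+1}$ to the other. If every class lifts, Lemma 1 therefore gives $\rho(\gamma_1)=\dots=\rho(\gamma_n)$. By transitivity this permutation is a $k$-cycle, so $p$ is a Burau cover.

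Conversely, in a Burau cover the monodromy of a loop depends only on its total exponent in the $\gamma_i$. Every mapping class preserves this exponent, since it takes each $\gamma_i$ to a conjugate of some $\gamma_j$. As $\partial X$ is connected, the condition of Lemma 1 need only be checked on loops. So every class lifts. ∎

## 3. Proof of Theorem B

Let $p$ be regular, with deck group $D$. The fibres are the orbits of $D$. Each non-trivial $d\in D$ preserves orientation, has finite order, and has only finitely many fixed points.

### 3.1. An invariant graph

As above, write $X$ as a disc containing $B$ with $r$ bands attached. Let $G\subset\operatorname{int}X$ be a graph with a central vertex $x$, one loop through each band, and one edge from $x$ to each branch point. Then $X\setminus G$ is a collar of $\partial X$ that contains no branch points. Collapsing the collar lifts to a deformation retraction of $S$ onto the $D$-invariant graph
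$$\Gamma=p^{-1}(G).$$

A vertex over $x$ has valence $2r+n$. The valence of a vertex over $B$ is the local degree of $p$ there, which is at least $2$ by regularity.

If $2r+n=1$, then $X$ is a disc with one branch point, and $S$ is a disc. In every other case all vertices of $\Gamma$ have valence at least $2$. Then either $\Gamma$ is a circle and $S$ is an annulus, or $\chi(S)<0$.

### 3.2. The three exceptional cases

For the disc, $\mathrm{Mod}(S)$ is trivial. For the hyperelliptic cover by the one-holed torus, (F4) shows that $\sigma_1,\sigma_2$ lift to twists about two curves crossing once. These generate $\mathrm{Mod}(S)$ by (F3).

If $S$ is an annulus, all vertices of $\Gamma$ have valence $2$. So either $X$ is an annulus and $p$ is unbranched, or $X$ is a disc with two branch points and all local degrees over them equal $2$. The monodromy is given, respectively, by a $k$-cycle or by a transitive pair of fixed-point-free involutions. Each is unique up to relabelling the sheets.

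Hence $p$ is the quotient of $(\mathbb R/\mathbb Z)\times[-1,1]$ by the standard cyclic or dihedral group of order $k$. Its elements have the form $(\theta,t)\mapsto(a+\theta,t)$ or $(\theta,t)\mapsto(a-\theta,-t)$. The generating Dehn twist
$$(\theta,t)\mapsto\left(\theta+\tfrac{t+1}{2},\,t\right)$$
commutes with all such maps, so it takes fibres to fibres.

### 3.3. All other cases

Assume that $\chi(S)<0$ and that $\mathrm{SMod}(S)$ has finite index. It remains to show that $p$ is the double cover of a disc with three branch points.

**Step 1. Every $d\in D$ preserves the unoriented isotopy class of every simple closed curve $c$ that does not bound a disc.**

Some power $T_c^N$ with $N\ge1$ is represented by a homeomorphism $h$ that takes fibres to fibres and fixes $\partial S$ pointwise. Then $hdh^{-1}$ is a deck transformation that agrees with $d$ on $\partial S$, so it equals $d$. In $\mathrm{Mod}(S)$ we therefore have
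$$T_{d(c)}^N=[dhd^{-1}]=[h]=T_c^N,$$
and (F1) applies.

**Step 2. Every $d\in D$ preserves every edge of $\Gamma$, once vertices of valence two are ignored.**

Since $\Gamma$ is not a circle, we may erase its vertices of valence two and merge the adjacent edges. All valences are now at least $3$, and $D$ still acts by graph automorphisms.

Let $\Lambda\subset\Gamma$ be any subgraph in which all valences are at least $2$. The boundary of a thin neighbourhood of $\Lambda$ consists of simple closed curves. These curves follow closed edge paths that together cover $\Lambda$. The paths are cyclically reduced, because on reaching a vertex they leave along the next half-edge of $\Lambda$ in the cyclic order. By Step 1 and (F2), $d$ preserves each path up to cyclic shift and reversal. Hence $d(\Lambda)=\Lambda$.

Now let $e$ be an edge. If $e$ is a loop, take $\Lambda=e$. Otherwise take $\Lambda$ to be $\Gamma$ with the interior of $e$ removed. In both cases $d(\Lambda)=\Lambda$ gives $d(e)=e$.

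**Step 3. The degree is two and $X$ is a disc.**

An increasing homeomorphism of an interval that has finite order is the identity. A non-trivial $d\in D$ has finitely many fixed points, so it must reverse every edge. The product of two non-trivial elements preserves the direction of every edge, so it is trivial. Thus $D=\{1,d\}$.

The map $p$ folds each edge of $\Gamma$ in half, so $G=\Gamma/D$ contains no circle. Hence $r=0$ and $X$ is a disc.

**Step 4. There are three branch points.**

Since $\chi(S)=2-n<0$, we have $n\ge3$. Suppose $n\ge4$, and choose a disc in $\operatorname{int}X$ surrounding exactly four branch points. Its preimage $F$ is connected, has $\chi(F)=-2$, and has two boundary curves $c$ and $d(c)$.

Cut $S$ along these two curves. Every piece other than $F$ meets $\partial S$, and $F$ is neither a disc nor an annulus. So $c$ does not bound a disc, and $c$ and $d(c)$ do not cobound an annulus. By (F1) they are not isotopic, contradicting Step 1. Hence $n=3$. ∎

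## 4. Proof of Theorem C

Let $p$ be a Burau cover. By Theorem A, the lifting homomorphism is defined on all of $B_n$.

### 4.1. A half twist lifts to a chain twist

The half twist $\sigma_i$ is supported in a disc containing two branch points. Over this disc $p$ is again a Burau cover, and the lift there extends by the identity. So it suffices to treat $n=2$.

Put
$$U=\{u\in\mathbb C:|u|\le9\},\qquad Z=\{z:z^2\in U\},\qquad W=\{w:1-w^k\in U\},$$
$$F=\{(z,w)\in Z\times W:z^2+w^k=1\}.$$
Both $Z$ and $W$ are discs, being cyclic covers of $U$ with one branch point. The map $F\to U$ given by $u=z^2=1-w^k$ is branched only over $0$ and $1$. It factors in two ways:
$$F\to Z\to U,\qquad F\to W\to U.$$
Here $F\to Z$ is the $k$-sheeted Burau cover branched at $\pm1$, and $F\to W$ is the double cover branched at the $k$-th roots of unity.

Let $T\in\mathrm{Mod}(U,\{0,1\})$ be the Dehn twist about a curve surrounding both points. We lift $T$ to $F$ along each factorisation.

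*Through $Z$.* Represent $T$ by the twist in the annulus $2\le|u|\le3$. Its lift to $Z$ turns the inner disc through $\pi$, so it is the half twist $\sigma_1$ exchanging $\pm1$. Thus the lift of $T$ to $F$ is $\tilde\sigma_1$.

*Through $W$.* Represent $T$ by the twist in the annulus $2\le|u-1|\le3$. Its lift to $W$ turns the inner disc, which contains the roots of unity, through $2\pi/k$. By (F5), this braid is a product $\tau_1\cdots\tau_{k-1}$ of half twists about consecutive sides $a_1,\dots,a_{k-1}$ of the polygon of roots of unity. By (F4), its lift to $F$ is $T_{c_1}\cdots T_{c_{k-1}}$, where $c_j$ is the preimage of $a_j$.

Isotopic representatives have isotopic lifts, so
$$\tilde\sigma_1=T_{c_1}\cdots T_{c_{k-1}}.$$
The curves $c_j$ and $c_{j+1}$ cross exactly once, over the common end of $a_j$ and $a_{j+1}$. All other pairs are disjoint. So this is a $(k-1)$-chain twist.

### 4.2. Injectivity

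Take $X$ to be a round disc, with the branch points $b_1,\dots,b_n$ on its horizontal diameter and the base point $x$ at the bottom of $\partial X$.

**Lemma 2.** *A simple loop in $X^\circ$ based at $x$ is represented by a word $\gamma_{i_1}^{\pm1}\cdots\gamma_{i_m}^{\pm1}$ in which consecutive indices differ.*

*Proof.* Draw a vertical slit from each $b_j$ up to $\partial X$. The signed crossings of a loop with the slits spell a word that represents it. Choose a simple representative, transverse to the slits, with the fewest crossings.

Cutting along the slits leaves a disc. The crossings and $x$ divide the loop into non-crossing chords of this disc. Call a chord *returning* if both of its ends lie on the same slit. We must show that no chord is returning.

A returning chord cannot have both ends on the same side of its slit. Otherwise an innermost such chord could be pushed across the slit, removing two crossings.

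Suppose the slit at $b_j$ has returning chords. Among their ends, choose an end $q$ nearest to $b_j$. Its chord runs to a point on the opposite side of the slit, farther from $b_j$. Together with the two sides of the slit, this chord bounds a region $R$ around $b_j$.

The copy $q'$ of $q$ on the opposite side lies on $\partial R$. So the chord starting at $q'$ is trapped in $R$, and is therefore returning. It must end on the same side as $q$, strictly between $q$ and $b_j$. This contradicts the choice of $q$. ∎

Let $G$ be the union of the straight segments from $x$ to the $b_j$. As in §3.1, $S$ deformation retracts onto $\Gamma=p^{-1}(G)$. This graph has $k$ vertices over $x$ and one vertex $\tilde b_j$ over each $b_j$.

A path covering $\gamma_j^{\pm1}$ is homotopic to a path of two edges through $\tilde b_j$. The two edges are different, because a $k$-cycle has no fixed point. So a word of length $m$ as in Lemma 2 lifts to a *reduced* edge path of length $2m$, passing through $\tilde b_{i_1},\dots,\tilde b_{i_m}$ in turn.

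Suppose the lift of a braid $f$ is trivial in $\mathrm{Mod}(S)$. Then the paths covering $f(\gamma_i)$ and $\gamma_i$ from the same starting point are homotopic rel endpoints. Apply Lemma 2 to the simple loop $f(\gamma_i)$. By (F2), its word has length one and index $i$, so $f(\gamma_i)=\gamma_i^{\pm1}$. The sign is positive because braids preserve total exponent. Thus $f$ fixes every $\gamma_i$, and $f=1$ by (F5). ∎
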